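\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ep}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sg}{\mathscr{G}}

\title[Return Times and Gluing Orbit Property]
      {Return Times and Gluing Orbit Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sun's theorem that a non-minimal system with the
gluing orbit property has positive topological entropy. A binary word is
stored in the times that an orbit spends away from one ball. The same
argument serves for maps, homeomorphisms, semiflows and flows, and it gives
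an explicit lower bound for the entropy.
\end{abstract}

\maketitle

\section{Introduction}

The gluing orbit property, which goes back to \cite{TS}, \cite{CT} and
\cite{BV}, asks that any finite list of orbit segments be shadowed by one
orbit, with bounded gaps between the segments. Unlike Bowen's specification
property \cite{Bowen}, it does not let us prescribe the gaps, and it does not
force positive entropy: irrational rotations satisfy it (see \cite{BTV}).
Sun \cite[Theorem 1.1]{Sun19} proved that all such exceptions are minimal.
Our purpose is to prove this theorem in a few lines, in the following
quantitative form. Here $M(\ep)$ is the bound on the gaps at precision $\ep$.

\begin{theorem}\label{main}
Let $f$ be a continuous map, a homeomorphism, a semiflow or a flow on a compact
metric space $(X,d)$. Suppose that $(X,f)$ has the gluing orbit property and is
not minimal. Then $h(f)>0$. More precisely, if $x,y\in X$ and $\ep>0$ satisfy
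\begin{equation}\label{away}
d(f^t(x),y)\ge4\ep\quad\text{for every }t\ge0,
\end{equation}
then
$$h(f)\ge\frac{\ln2}{7M(\ep)}.$$
\end{theorem}

The difficulty is that the unknown gaps accumulate, so that two glued orbits
drift out of step. In \cite{Sun19}, two limiting constructions produce
non-recurrent points whose orbits keep away from both points, and glued
orbits are then compared case by case. Semiflows need a separate and longer
proof, which is adapted to reparametrized gluing in \cite{Sunflow}. Two later
results for maps also contain the theorem. In \cite{Sun20}, zero entropy is
shown to imply uniform rigidity, and then equicontinuity. In \cite{Sunapp},
the gluing orbit property is weakened to the strict approximate product
property, and the proof passes through invariant measures. Each of these
arguments controls the drift between two orbits by a case analysis.

We do not control the drift. We alternate the point $y$ with short or long
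segments of the orbit of $x$, and we read the pattern back from the times at
which a single orbit visits a ball around $y$. Only the \emph{lengths} of the
long intervals between visits are used. Each length is affected by just two
gaps, so the errors do not accumulate. No auxiliary points, limits of
shadowing orbits or case distinctions are needed, and the gluing orbit
property is used at one scale only.

Some ingredients are borrowed. Gluing $y$ to segments of an orbit that avoids
it is the first step of \cite[Lemmas 3.1 and 7.2]{Sun19}. Representing two
symbols by two segment lengths is done in \cite[Proposition 3.3]{Sun20}, and
coding by run lengths is classical in symbolic dynamics \cite{LM}. What we add
is the decoding from return times, which replaces the rest of the earlier
proofs. We do not address the stronger conclusions of \cite{Sun20} and
\cite{Sunapp}.

Section 2 fixes the definitions and Section 3 contains the whole proof of
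Theorem \ref{main}. The example in Section 4 shows that the bound has the right
order in $M(\ep)$. In Section 5 we obtain the theorem of \cite{Sunflow} by
changing the constants.

\section{Preliminaries}

Let $\TT=\NN=\{0,1,2,\dots\}$ in discrete time and $\TT=[0,\infty)$ in
continuous time. A \emph{system} $(X,f)$ is a continuous action
$\{f^t\}_{t\in\TT}$ on a compact metric space $(X,d)$. Negative times are never
used, so homeomorphisms and flows are special cases. Intervals are always
intervals of real numbers, and statements about $f^t$ refer to $t\in\TT$.

\begin{definition}
$(X,f)$ is \emph{minimal} if $\{f^t(x):t\in\TT\}$ is dense for every $x\in X$.
\end{definition}

Thus a non-minimal system admits $x$, $y$ and $\ep$ as in \eqref{away}. This
remains true if minimality of an invertible system is defined by two-sided
orbits, since a non-dense orbit has a non-dense forward half.

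\begin{definition}
A set $E\subset X$ is \emph{$(T,\ep)$-separated} if any two distinct points
$p,q\in E$ satisfy $d(f^t(p),f^t(q))>\ep$ for some $t\in[0,T]$. Write
$s(T,\ep)$ for the largest cardinality of such a set. The \emph{topological
entropy} is
$$h(f):=\sup_{\ep>0}\limsup_{T\to\infty}\frac{\ln s(T,\ep)}{T}.$$
\end{definition}

No point can be added to a $(T,\ep)$-separated set $E$ of largest cardinality.
Hence for every $z\in X$ there is $p\in E$ with
\begin{equation}\label{span}
d(f^t(z),f^t(p))\le\ep\quad\text{for every }t\in[0,T].
\end{equation}

\begin{definition}\label{glue}
An \emph{orbit sequence} is a finite list
$\sC=\{(x_j,m_j)\}_{j=1}^k$ in $X\times\TT$. Given \emph{gaps}
$\sg=\{t_j\}_{j=1}^{k-1}$ in $\TT$, put $s_1=0$ and $s_{j+1}=s_j+m_j+t_j$.
A point $z$ \emph{$\ep$-shadows} $(\sC,\sg)$ if
\begin{equation}\label{shadow}
d(f^{s_j+t}(z),f^t(x_j))<\ep\quad\text{for }1\le j\le k\text{ and }t\in[0,m_j].
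\end{equation}
$(X,f)$ has the \emph{gluing orbit property} if for every $\ep>0$ there is a
positive $M(\ep)\in\TT$ such that every orbit sequence is $\ep$-shadowed by
some point, with some gaps not exceeding $M(\ep)$.
\end{definition}

In continuous time this is the definition in \cite{Sun19}. In discrete time
our pair $(x,m)$ is written there as $(x,m+1)$, and we also allow zero gaps,
which only weakens the hypothesis.

\section{Positive Entropy}

\begin{proof}[Proof of Theorem \ref{main}]
Take $x,y,\ep$ as in \eqref{away} and let $M=M(\ep)$. For $p\in X$, consider
the set of visits
$$V(p):=\{t\in\TT: d(f^t(p),y)<2\ep\}.$$
Call a connected component of $[0,\infty)\setminus V(p)$ a \emph{hole} of $p$
if its length exceeds $M$.

Fix $n\ge1$ and a $(7Mn,\ep)$-separated set $E$ of largest cardinality. For a
word $w\in\{2M,5M\}^n$, let $z$ be a point that $\ep$-shadows
$$\{(y,0),(x,w_1),(y,0),(x,w_2),\dots,(y,0),(x,w_n),(y,0)\}$$
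with gaps at most $M$. This takes time at most $7Mn$, so by \eqref{span} some
$p\in E$ $2\ep$-shadows the same sequence with the same gaps. We claim that $w$
can be read from $p$.

Let $0=r_0<r_1<\dots<r_n$ be the times at which the copies of $y$ are shadowed.
The interval $[r_{j-1},r_j]$ consists of a gap, an interval $I_j$ of length
$w_j$ on which $x$ is shadowed, and another gap. Its endpoints belong to
$V(p)$. On the other hand $I_j$ misses $V(p)$, because by \eqref{away} the
orbit of $p$ is then at distance more than $4\ep-2\ep$ from $y$. As the gaps
have length at most $M<w_j$, the interval $[r_{j-1},r_j]$ contains exactly one
hole, namely the one containing $I_j$. So the $j$-th hole of $p$, counted from
the left, has length in $[w_j,w_j+2M]$. The intervals $[2M,4M]$ and $[5M,7M]$
are disjoint, hence this length determines $w_j$.

The holes depend only on $p$. Different words therefore give different points
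of $E$, so $s(7Mn,\ep)\ge2^n$ for every $n$, and $h(f)\ge\ln2/(7M)$.
\end{proof}

\section{An Example}

The bound in Theorem \ref{main} is optimal up to a constant factor.

\begin{example}
Fix $k\ge1$ and let $\sigma$ be the shift on $\{0,1\}^{\NN}$. On
$X=\{0,1\}^{\NN}\times\{0,\dots,k-1\}$ define
$$f(\omega,i)=(\omega,i+1)\ \text{ for }i<k-1,\qquad
f(\omega,k-1)=(\sigma\omega,0).$$
Then $f^k$ acts as $\sigma$ on each level, so $h(f)=(\ln2)/k$. Put points on
different levels at distance $1$, and distinct points $(\omega,i)$ and
$(\omega',i)$ at distance $2^{-\min\{l:\omega_l\ne\omega'_l\}}$.

To $2^{-r}$-shadow a segment, it suffices to start on the correct level and to
copy its symbols up to $r$ places beyond the one that is in position $0$ when
the segment ends. If one segment ends on level $i$ and the next starts on
level $i'$, a gap of $(r+1)k+i'-i$ makes the two copied words adjacent. Hence
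$f$ has the gluing orbit property with $M(2^{-r})=(r+2)k$. The points
$x=(0^\infty,0)$ and $y=(1^\infty,0)$ satisfy \eqref{away} with $\ep=1/4$. Here
$M(\ep)=4k$ is as large as we wish, while $h(f)=4\ln2/M(\ep)$.
\end{example}

\section{The Reparametrized Case}

Now let $\TT=[0,\infty)$. The following definition is taken from
\cite{Sunflow}. It weakens the reparametrized gluing orbit property of
\cite{BTV0}.

\begin{definition}
$(X,f)$ has the \emph{weak reparametrized gluing orbit property} if for every
$\ep>0$ there is $M=M(\ep)\ge1$ with the following property. For every orbit
sequence there are gaps at most $M$, a point $z$ and a map
$\gamma:[0,\infty)\to[0,\infty)$ with $\gamma(0)=0$ and
$$M^{-1}(b-a)\le\gamma(b)-\gamma(a)\le M(b-a)\quad\text{for }0\le a<b,$$
such that \eqref{shadow} holds with $f^{\gamma(s_j+t)}(z)$ in place of
$f^{s_j+t}(z)$.
\end{definition}

The next result is \cite[Theorem 1.1]{Sunflow}, with an explicit bound added.

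\begin{theorem}
A non-minimal flow or semiflow with the weak reparametrized gluing orbit
property has positive topological entropy. In fact \eqref{away} implies
$h(f)\ge\ln2/(7M(\ep)^6)$.
\end{theorem}

\begin{proof}
Follow Section 3 with words $w\in\{2M^3,5M^5\}^n$ and a largest
$(7M^6n,\ep)$-separated set $E$, and now call a component a hole if its length
exceeds $M^2$. Replace the times $r_j$, the intervals $I_j$ and the gaps by
their images under $\gamma$. Each gap then has length at most $M^2$. The length
of $I_j$ lies in $[2M^2,2M^4]$ if $w_j=2M^3$, and in $[5M^4,5M^6]$ if
$w_j=5M^5$. Thus $r_n\le7M^6n$, and \eqref{span} provides $p\in E$ as before.
Again the $j$-th hole of $p$ is the one containing $I_j$. Its length is at most
$2M^4+2M^2\le4M^4$ for the first value of $w_j$, and at least $5M^4$ for the
second. So $p$ determines $w$, and $s(7M^6n,\ep)\ge2^n$.
\end{proof}

\end{document}
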